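\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{IntroDef}[IntroThm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{IntroRemark}[IntroThm]{Remark}
\newtheorem{IntroEx}[IntroThm]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sW}{\mathcal W}
\newcommand{\F}{\mathbb F}
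\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\BM}{{\operatorname{B.M.}}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\BSL}{\operatorname{BSL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Atiyah-Bott localization for arbitrary actions]{Atiyah-Bott localization in equivariant Witt cohomology for arbitrary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove localization theorems and Bott residue formulas in equivariant Witt-sheaf cohomology for $\SL_2^n$-actions with no condition on the orbits. With $2$ inverted, the equivariant Borel-Moore homology localizes to the non-equivariant homology of the fixed locus of the torus $\SO_2^n$, and there is a corresponding localization theorem for every split reductive group. Without inverting $2$, it localizes to an explicit closed subset of the fixed locus of the center. For a smooth $\SL_2^n$-scheme we determine all pairs $(Y,P)$ such that the homology localizes to the closed subset $Y$ after inverting the class $P$. For $N$ the normalizer of the diagonal torus in $\SL_2$, we also give an integral formula for the contribution of the torus-fixed points of an $N^n$-action.
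\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a torus acts on a manifold or on an algebraic variety, the equivariant cohomology is determined by the fixed points once enough characteristic classes have been inverted, and the Bott residue formula makes this explicit \cite{AB, EGLoc, Quillen}. Levine \cite{L} carried these tools over to the cohomology of the Witt sheaf $\sW$, where they compute invariants in the Witt ring $W(k)$ of the base field. The classifying space of a split torus has no Witt cohomology in positive degree, so he works with $\SL_2^n$ and with $N^n$, where $N\subset\SL_2$ is the normalizer of the diagonal torus $T_1$. The ring of characteristic classes is
\[
R:=H^*(\BSL_2^n,\sW)=W(k)[e_1,\ldots,e_n],
\]
with $e_i$ the Euler class of the standard representation $F_i$ of the $i$th factor \cite{An}.

For $G=\SL_2^n$, Levine's theorem \cite[Theorem 6.7]{L} says that the push-forward from $X^G$ to $X$ in equivariant Borel-Moore homology becomes an isomorphism after inverting $e_*=\prod_ie_i\prod_{i<j}(e_i-e_j)$, provided the action is \emph{localizing}. This means that each orbit of positive dimension maps to some $\P(F_i)$ or to some $G/G_{ij}$, where $G_{ij}$ is defined by $g_i=g_j$. The conclusion fails already for $\P(\Sym^2F)$, $F$ the standard representation of $\SL_2$. For $N^n$ he localizes every action to the $T_1^n$-fixed points, after inverting an integer polynomial that may be divisible by $2$. Here his residue formula is for $n=1$, and the homology of the fixed locus is computed only in special cases. D'Angelo \cite{DA} has extended the results for $N$ to other $\eta$-periodic theories. Haution \cite{Ha} has proved a concentration theorem for all linearly reductive groups. As he points out, in an $\eta$-periodic theory the ring obtained by inverting the Euler classes of all representations without invariants is zero if one of them has odd dimension, which happens for both $\SL_2^n$ and $N^n$.

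In this paper we remove the condition on the orbits, and for smooth schemes we determine exactly when localization holds. Throughout, $k$ is a perfect field of characteristic $\neq2$; as in \cite{L}, an imperfect field can be replaced with its perfect closure. We let $\Sch^G/k$ be the category of $G$-schemes that admit an equivariant locally closed immersion into the projective space of a representation, and $\sL$ always denotes a $G$-linearized invertible sheaf.

Call a homogeneous $P\in R$ \emph{odd} if its image $\bar P\in\F_2[e_1,\ldots,e_n]$ under the rank homomorphism is non-zero. An odd polynomial is a non-zero divisor, so inverting it loses nothing in $W(k)$. Every other homogeneous polynomial has a power divisible by $2$. There are thus two localization problems, and they have different answers.

Suppose first that $2$ is inverted. Then only formally real fields matter, and the appropriate torus is the anisotropic one. Let $S_1=\SO_2\subset\SL_2$ be the group of rotations of $x^2+y^2$ and let $S=S_1^n$. An element $\chi\in\Z^n$ defines a homomorphism $\chi\colon S\to S_1$ and a linear form $\ell_\chi=\sum_i\chi_ie_i$.

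\begin{IntroThm}[Localization for $\SL_2^n$: Theorem~\ref{thm:SL}]\label{I:SL}
Let $G=\SL_2^n$ and take any $X\in\Sch^G/k$. There is a canonical map of graded $R$-modules
\[
\iota_*\colon H^\BM_*(X^S,\sW(\sL))\otimes_{W(k)}R[1/2]\to H^\BM_{G,*}(X,\sW(\sL))[1/2]
\]
whose kernel and cokernel are annihilated by a product $P$ of non-zero linear forms $\ell_\chi$. In particular, $\iota_*$ is an isomorphism after inverting $P$.
\end{IntroThm}

More generally, let $k$ be formally real and let $G$ be a connected reductive group that splits over $k(\sqrt{-1})$. This includes all split groups, and all connected reductive groups if $k$ is real closed. Then $G$ has a \emph{fundamental} maximal torus $T$ (\S\ref{sec:Tori}). Let $S\subset T$ be the maximal anisotropic subtorus, let $\Gamma=(N_G(T)/T)(k)$ and let $m=2|\Gamma|$.

\begin{IntroThm}[Localization for reductive groups: Theorem~\ref{thm:Red}]\label{I:Red}
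For each $X\in\Sch^G/k$ there is a homogeneous non-zero divisor $P\in H^*(BG,\sW)[1/m]$ such that push-forward from $X^S$ and restriction to $T$ give an isomorphism
\[
H^\BM_{T,*}(X^S,\sW(\sL))[1/mP]^\Gamma\cong H^\BM_{G,*}(X,\sW(\sL))[1/mP].
\]
\end{IntroThm}

If $2$ is not inverted, the torus has to be replaced with the center $Z=\mu_2^n$ of $\SL_2^n$. Part of $X^Z$ can be discarded, because line bundles have zero Euler class.

\begin{IntroDef}\label{I:Def}
Let $A\cong\mu_2^r$ be a central subgroup of a linear algebraic group $H$, and take $X\in\Sch^H/k$. An $H$-stable locally closed subset of $X^A$ is \emph{signed} if it carries an $H$-linearized invertible sheaf such that $A$ acts non-trivially on every fiber. The \emph{core} $C_A(X)$ is the smallest $H$-stable closed subset of $X^A$ whose complement in $X^A$ is a finite union of signed subsets.
\end{IntroDef}

If $X$ is smooth, the core is a union of connected components of $X^A$. For a localizing action of $G=\SL_2^n$ we have $C_Z(X)=X^G$ as sets.

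\begin{IntroThm}[Localization without inverting $2$: Theorem~\ref{thm:Core}]\label{I:Core}
Let $G$ be $\SL_2^n$ or $N^n$, take $X\in\Sch^G/k$ and let $i\colon Y\to X$ be a $G$-stable closed subscheme. If $Y\supset C_Z(X)$, there is an odd $P$ such that
\begin{equation}\label{eq:Loc}
i_*\colon H^\BM_{G,*}(Y,\sW(\sL))[1/P]\to H^\BM_{G,*}(X,\sW(\sL))[1/P]\tag{$*$}
\end{equation}
is an isomorphism for all $\sL$. If $X$ is smooth, such a $P$ exists only if $Y\supset C_Z(X)$.
\end{IntroThm}

\begin{IntroEx}
1. Let $k$ be formally real and let $X=\P(\Sym^2F)$. Then $X^{\SL_2}$ is empty, but $X^S=\Spec k\amalg\Spec k(\sqrt{-1})$. By Theorem~\ref{I:SL}, the localized homology is free of rank one, generated by the rational point.\\[2pt]
2. Let $k$ be arbitrary and let $X$ be the variety of complete flags in $\Sym^2F$, with $G=\SL_2$ or $N$. The group of linearized invertible sheaves is generated by subquotients of $\sO_X\otimes\Sym^2F$ and characters of $G$. The center acts trivially on all of these, so $C_Z(X)=X$, and no odd polynomial localizes $X$ to any proper closed subset. Thus the factor $2$ in Levine's theorem for $N$ cannot be avoided, even for a smooth projective variety with isolated $T_1$-fixed points.
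\end{IntroEx}

The two methods together show exactly which classes have to be inverted. For a closed subgroup $D$ of $S_1^n$, let $J_D\subset\Z[e_1,\ldots,e_n]$ be the ideal generated by the $\ell_\chi$ with $\chi$ trivial on $D$. For an ordering $\alpha$ of $k$, we have the real closure $k_\alpha$ and the signature $\sign_\alpha\colon R\to\Z[e_1,\ldots,e_n]$.

\begin{IntroThm}[Criterion for localization: Theorem~\ref{thm:Crit}]\label{I:Crit}
Let $G=\SL_2^n$, take $X\in\Sch^G/k$, let $Y\subset X$ be closed and $G$-stable and let $P\in R$ be homogeneous. Consider the following conditions.
\begin{enumerate}
\item[(a)] For each subgroup $A\subset Z$ with $C_A(X)\not\subset Y$, we have $\bar P\in J_A\cdot\F_2[e_1,\ldots,e_n]$.
\item[(b)] For each ordering $\alpha$ and each $x\in(X\setminus Y)(k_\alpha)$, with isotropy group $S_x\subset S_{k_\alpha}$, a power of $\sign_\alpha P$ lies in $J_{S_x}\cdot\Z[1/2][e_1,\ldots,e_n]$.
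\end{enumerate}
If both hold, then \eqref{eq:Loc} is an isomorphism for all $\sL$. If $X$ is smooth, the converse is true.
\end{IntroThm}

Levine's theorem for $\SL_2^n$ is the case of a localizing action, $Y=X^G$ and $P=e_*$ (Example~\ref{ex:Levine}). Theorems~\ref{I:SL}, \ref{I:Red} and \ref{I:Core} come with residue formulas. We state them here for smooth $X$; in the text we only assume that the inclusion is a regular embedding.

\begin{IntroThm}[Bott Residue Theorem: Theorem~\ref{thm:Bott}]
Let $X\in\Sch^G/k$ be smooth, and write $\sN_i$ for the normal bundle of an embedding $i$.\\[2pt]
1. In Theorem~\ref{I:Core}, take $Y=C_Z(X)$. For a suitable odd $P$, the inverse of $i_*$ is $x\mapsto i^!(x)\cap e_G(\sN_i)^{-1}$.\\[2pt]
2. In Theorem~\ref{I:Red}, let $i\colon X^S\to X$ be the inclusion. For a suitable non-zero divisor $P$, the inverse isomorphism is $x\mapsto i^!(\res x)\cap e_T(\sN_i)^{-1}$.
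\end{IntroThm}

Since Theorem~\ref{I:SL} allows all orbits, it applies to the $\SL_2^n$-scheme induced from an $N^n$-scheme $X$. This computes the localized homology of $X$ from a Galois twist of $X^{T_1^n}$ (Corollary~\ref{cor:N}). The homology of $X^{T_1^n}$ itself, a problem raised in \cite[Introduction and Remark 8.8]{L}, also has an integral description. Let $\Gamma=N^n/T_1^n=(\Z/2)^n$ act on $Q=(\P^1\times\P^1)^n$ by exchanging the two factors in each pair.

\begin{IntroThm}[The torus-fixed locus: Theorem~\ref{thm:Quad}]
Suppose $N^n$ acts on $Y\in\Sch^{N^n}/k$ and on $\sL$ through $\Gamma$. After inverting $e_1\cdots e_n$, there is an isomorphism
\[
H^\BM_{N^n,*}(Y,\sW(\sL))\cong H^\BM_{\Gamma,*+2n}(Y\times Q,\sW(\sL\otimes\sO(1,\ldots,1)))\otimes_{W(k)}R.
\]
\end{IntroThm}

\begin{IntroRemark}
The group may act non-trivially on the core, so Theorem~\ref{I:Core} does not in general reduce the computation to non-equivariant homology. For a general reductive group we obtain nothing at the primes dividing $m$.
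\end{IntroRemark}

Several of our tools come from earlier work. Concentration on the fixed locus of a normal subgroup, by means of Euler classes of representations and Jouanolou's trick, is Haution's method \cite{Ha}; Lemmas~\ref{lem:Conc} and \ref{lem:Div} are the forms of it that we need. The passage to real points rests on a theorem of Jacobson \cite{Ja}. Its equivariant version over $\R$ is due to Mantovani, Matszangosz and Wendt \cite{MMW}; for smooth real varieties, this and the classical theorem for a compact torus already lead to a statement like Theorem~\ref{I:SL}. Fundamental tori play a similar role in Borovoi's description of real Galois cohomology \cite{Bo}. The central coaction in Proposition~\ref{prop:Detect} is a device from group cohomology \cite{BH}, used for Chow rings by Totaro \cite{To}. Working one prime ideal at a time follows the topological pattern of \cite{Quillen}.

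The paper is arranged as follows. After recalling the formalism in \S\ref{sec:BM}, we study the core in \S\ref{sec:Core}. We reduce from a reductive group to a fundamental torus in \S\ref{sec:Tori} and deduce the localization theorems in \S\ref{sec:Loc}. The criterion is proved in \S\ref{sec:Crit} and the residue formulas in \S\ref{sec:Bott}. The last section treats $N^n$.

\section{Equivariant Borel-Moore Witt homology}\label{sec:BM}

We use the theory as set up in \cite[\S\S3--5]{L}, following \cite{DJK}. Groups are smooth linear algebraic groups over $k$, representations have finite dimension, and $\P(U)$ is the space of lines in $U$. Fixed loci are taken scheme-theoretically, and other locally closed subsets are given their reduced structure. We use the same letter for an invertible sheaf and its pullbacks. The twist $\sW(\sL)$ depends only on $\sL$ modulo squares.

For a quasi-projective $k$-scheme $Y$, the group $H^\BM_a(Y,\sW(\sL))$ is the homology of the Rost-Schmid complex, whose term of degree $a$ is
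\[
\bigoplus_{y\in Y_{(a)}}W(k(y);\omega_{k(y)/k}\otimes\sL_y).
\]
Let $E$ be an open subset of a representation of $H$, with complement of large codimension, on which $H$ acts freely with quasi-projective quotient $B$. For $X\in\Sch^H/k$ we have, independently of $E$,
\[
H^\BM_{H,a}(X,\sW(\sL))=H^\BM_{a+\dim B}(X\times^HE,\sW(\sL\otimes\omega_B)).
\]
We will use the following properties.

\begin{enumerate}
\item[(P1)] These groups form a module over $H^*_H(X,\sW)$, and hence over $H^*(BH,\sW)$. They have proper push-forward, lci pullback, a projection formula and long exact localization sequences. For $X$ smooth of dimension $d$, we have $H^\BM_{H,d-a}(X,\sW(\omega_X))=H^a_H(X,\sW)$ \cite[\S4]{L}. For a regular embedding $i$, we have $i^!i_*y=y\cap e(\sN_i)$ \cite[Lemma 9.1]{L}.
\item[(P2)] A linearized vector bundle $V$ of rank $r$ has an Euler class $e(V)\in H^r_H(X,\sW(\det V))$. It is multiplicative in exact sequences and is zero if $r$ is odd \cite{DJK, LE}. We write $p(V):=e(V)^2$; this class is untwisted.
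\item[(P3)] If $G=\SL_2^n$ acts trivially on $Y$ and on $\sL$, then $H^\BM_{G,*}(Y,\sW(\sL))=H^\BM_*(Y,\sW(\sL))\otimes_{W(k)}R$ \cite[Corollary 5.7]{L}.
\item[(P4)] Let $H'\subset H$ be a closed subgroup of codimension $d$. Pullback along $X\times^{H'}E\to X\times^HE$ defines the restriction map $\res$, which preserves degree and twist. For $X\in\Sch^{H'}/k$, the identity $(H\times^{H'}X)\times^HE=X\times^{H'}E$ gives
\[
H^\BM_{H',a}(X,\sW(\sL))=H^\BM_{H,a+d}(H\times^{H'}X,\sW(\tilde\sL\otimes\omega_{H/H'})),
\]
where $\tilde\sL$ is the induced sheaf.
\end{enumerate}

We also recall some facts on the Witt ring of a field $K$ \cite[Chapter VIII]{Lam}. The fundamental ideal $I(K)$ is the only prime ideal containing $2$. Every other prime contains $\ker\sign_\alpha$ for exactly one ordering $\alpha$. The ring $W(K)[1/2]$ is torsion free, and is zero unless $K$ is formally real. A form of odd rank is a non-zero divisor. By McCoy's theorem on zero divisors in polynomial rings, an odd $P\in R$ is therefore a non-zero divisor. If $\bar P=0$, then $P$ lies in every prime containing $2$, so a power of $P$ is divisible by $2$.

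\begin{lemma}\label{lem:Conc}
Let $D\subset H$ be a closed normal subgroup of multiplicative type, let $X\subset\P(U)$ be an $H$-stable locally closed subscheme, and decompose the $H$-representation $U$ as $U^D\oplus V$. Then $e(V)$ pulls back to zero on $X\setminus\P(U^D)$. In particular, $e(V)$ annihilates $H^\BM_{H,*}(X\setminus X^D,\sW(\sL))$, as well as the kernel and cokernel of the push-forward from $X^D$ to $X$.
\end{lemma}

\begin{proof}
On $\P(U)\setminus\P(U^D)$, the projection $U\to V$ makes $\sO(-1)$ a sub-bundle of $V$. Apply (P2) and the localization sequence.
\end{proof}

\section{The core of an action}\label{sec:Core}

Let $A\cong\mu_2^r$ be central in $H$ and take $X\in\Sch^H/k$. The class of $H$-stable open subsets of $X^A$ that are finite unions of signed subsets is closed under finite unions and under passage to $H$-stable open subsets. As $X$ is noetherian, this class has a largest member. Hence the core of Definition~\ref{I:Def} exists, and $C_A(X')=C_A(X)\cap X'$ for $X'\subset X$ open and $H$-stable.

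By an \emph{$H$-component} of a scheme we mean a minimal non-empty $H$-stable open and closed subset. On an $H$-component of $X^A$, the group $A$ acts on each linearized invertible sheaf through a single character.

\begin{lemma}\label{lem:SmoothCore}
If $X$ is smooth, then $C_A(X)$ is the union of the $H$-components of $X^A$ that are not signed.
\end{lemma}

\begin{proof}
The scheme $X^A$ is smooth. Its signed $H$-components are disjoint from the core. If an $H$-component $Y$ is not contained in the core, it has a non-empty signed open subset $Y'$. We have $\Pic^H=\CH^1_H$ on smooth schemes \cite[Theorem 1]{EG}, so $\Pic^H(Y)\to\Pic^H(Y')$ is surjective, and $Y$ is signed.
\end{proof}

\begin{proposition}\label{prop:Vanish}
Suppose $C_A(X)=\emptyset$. Then there is a representation $V$ of $H$ with $V^A=0$ such that $p(V)$ annihilates $H^\BM_{H,*}(X,\sW(\sL))$ for all $\sL$.
\end{proposition}

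\begin{proof}
If $V_1$ and $V_2$ have this property for a closed subset and its complement, then $V_1\oplus V_2$ has it for the whole scheme, by the localization sequence. Lemma~\ref{lem:Conc} handles $X\setminus X^A$. Every non-empty $H$-stable closed subset of $X^A$ has a non-empty signed open subset. By noetherian induction we may thus assume that $A$ acts trivially on $X$, and non-trivially on every fiber of a linearized invertible sheaf $\sM$.

Let $\sO(1)$ be a linearized ample sheaf, and choose $j$ so that $\sM(2j)$ is generated by global sections. These form a rational $H$-module, so some finite-dimensional submodule $V$ generates $\sM(2j)$. Since $A$ acts trivially on $\sO(2j)$, we have $V^A=0$. The bundle $\sO_X\otimes V$ has a quotient of rank one, so $e(V)=0$ on $X$.
\end{proof}

For the converse we must show that certain classes are not nilpotent. Write $\Ch^*=\CH^*/2$. Over any extension field of $k$ we have $\Ch^*(BA)=\F_2[z_1,\ldots,z_r]$, and we identify the linear forms with the characters of $A$.

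\begin{proposition}\label{prop:Detect}
Suppose $X$ is smooth and $C_A(X)\neq\emptyset$. Then there is a ring homomorphism
\[
\phi\colon H^{2*}_H(X,\sW)\to\F_2[z_1,\ldots,z_r]
\]
with the following properties. On $W(k)$ it is the rank modulo $2$. If $V$ is a representation of even dimension with trivialized determinant, $\phi(e(V))$ is the product of the weights of $A$ on $V$.
\end{proposition}

\begin{proof}
Let $Y$ be an $H$-component of $X^A$ that is not signed. A closed point of $Y$, with residue field $K$, gives a restriction map
\[
\rho\colon\Ch^*_H(Y)\to\Ch^*(BA_K)=\F_2[z].
\]
Since $\CH^1_H(Y)=\Pic^H(Y)$ and $Y$ is not signed, $\rho$ is zero in degree one.

We claim that $\rho$ is zero in all odd degrees. The multiplication $A\times H\to H$ is a homomorphism, and $A$ acts trivially on $Y$. Pullback thus gives a map
\[
\Ch^*_H(Y)\to\Ch^*_{A\times H}(Y)=\F_2[z']\otimes\Ch^*_H(Y);
\]
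the equality holds because $B\mu_2$ is the complement of the zero section in $\sO(-2)$ over $\P^\infty$. Via $\rho$, this is compatible with pullback along $A\times A\to A$, which sends $f(z)$ to $f(z'+z)$. So if $f$ is in the image of $\rho$, then so is the coefficient of each monomial in $z'$ in $f(z'+z)$. Suppose such an $f$ is non-zero and homogeneous of odd degree. Choose a monomial $z^a$ occurring in $f$ and an index $i$ with $a_i$ odd. The coefficient of $(z')^a/z_i'$ in $f(z'+z)$ is a linear form in $z$ in which $z_i$ has coefficient $a_i\neq0$. This contradicts the vanishing in degree one and proves the claim.

Now let $M=Y\times^HE$, and let $\sI^q\subset\sW$ be the powers of the fundamental ideal. The Gersten resolution of $\sI^q/\sI^{q+1}\cong\sK^M_q/2$ shows that $H^j(M,\sI^q/\sI^{q+1})$ is zero for $j>q$ and is $\Ch^q(M)$ for $j=q$. The long exact cohomology sequences therefore give a natural exact sequence and a natural reduction map
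\[
\Ch^{j-1}(M)\xrightarrow{\beta}H^j(M,\sI^j)\to H^j(M,\sW)\to0,\qquad\pi\colon H^j(M,\sI^j)\to\Ch^j(M).
\]
For $j$ even, naturality and the claim give $\rho\pi\beta=\pi\beta\rho=0$. Hence $\rho\pi$ descends to a ring homomorphism on $H^{2*}_H(Y,\sW)$. Let $\phi$ be its composition with the restriction from $X$ to $Y$. For $V$ of rank $j$, the class $e(V)$ lifts to a class in $H^j(M,\sI^j)$ whose reduction is the top Chern class \cite{Fa}. This gives the formula for $\phi(e(V))$.
\end{proof}

We now return to $\SL_2^n$ and its center $Z$. A character $\chi\in(\Z/2)^n$ of $Z$ defines the linear form $\bar\ell_\chi\in\F_2[e_1,\ldots,e_n]$.

\begin{lemma}\label{lem:Mod2}
Let $V$ be a representation of $\SL_2^n$ with $V^Z=0$. Then $\overline{p(V)}=\prod_\chi\bar\ell_\chi$, the product over the weights of $Z$ on $V$, with multiplicity. In particular, $p(V)$ is odd.
\end{lemma}

\begin{proof}
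The weights of $T_1^n$ on $V$ are non-zero and occur in opposite pairs, so $\dim V$ is even. Since $\SL_2^n$ has no non-trivial character, Proposition~\ref{prop:Detect} applies to $X=\Spec k$ and $A=Z$. We have $\phi(e_i)=z_i^2$. Thus $\phi$ induces an injective map on $\F_2[e_1,\ldots,e_n]$, and this sends both sides of the formula to $\prod_\chi\chi^2$.
\end{proof}

\begin{theorem}[Localization to the core]\label{thm:Core}
Let $G$ be $\SL_2^n$ or $N^n$, take $X\in\Sch^G/k$ and let $Y\subset X$ be a $G$-stable closed subscheme. If $Y\supset C_Z(X)$, there is an odd $P$ such that \eqref{eq:Loc} is an isomorphism for all $\sL$. Conversely, if $X$ is smooth and \eqref{eq:Loc} is an isomorphism for $\sL=\omega_X$ and some odd $P$, then $Y\supset C_Z(X)$.
\end{theorem}

\begin{proof}
Let $X'=X\setminus Y$. If $C_Z(X')=\emptyset$, then Proposition~\ref{prop:Vanish} gives a representation $V$ of $G$ with $V^Z=0$ such that $p(V)$ annihilates the homology of $X'$. Embed $V$ in a sum of copies of $k[G]$, which is a quotient of $k[\SL_2^n]$. This exhibits $V$ as a subquotient of the restriction of a representation $V'$ of $\SL_2^n$. Removing the summand $V'^Z$, we may assume that $V'^Z=0$. Then $P=p(V')$ is odd by Lemma~\ref{lem:Mod2}, and is a multiple of $p(V)$ in $H^*(BG,\sW)$. The localization sequence gives the first assertion.

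In the converse, the localization sequence and (P1) give $H^*_G(X',\sW)[1/P]=0$. If $C_Z(X')$ were non-empty, Proposition~\ref{prop:Detect} would give $\phi(P)=\bar P(z_1^2,\ldots,z_n^2)$, which is not nilpotent.
\end{proof}

\section{Fundamental tori}\label{sec:Tori}

In this section and the next, $k$ is formally real and $k'=k(\sqrt{-1})$. Let $G$ be a connected reductive group over $k$ with $G_{k'}$ split. In the Weil restriction from $k'$ to $k$ of the variety of Borel subgroups of $G_{k'}$, let $\sH_G$ be the open subscheme of those $B$ that are opposite to their conjugate $\bar B$. Over $k'$, this becomes the variety of pairs of opposite Borel subgroups, so $\sH_G$ is homogeneous under $G$. It is a rational variety, hence it has a $k$-point $B$. The stabilizer of $B$ is a maximal torus $T$, and $T_{k'}=B\cap\bar B$ is split. We call such a $T$ \emph{fundamental}.

Let $S\subset T$ be the maximal anisotropic subtorus. Conjugation acts by $-1$ on its characters, so $S\cong S_1^r$ for some $r$, and $T/S$ is split. Let $\Gamma=(N_G(T)/T)(k)$, let $m=2|\Gamma|$, and let $N_\Gamma\subset N_G(T)$ be the inverse image of the constant subgroup $\Gamma$. As $\Gamma$ acts on $T$ by $k$-automorphisms, $S$ is normal in $N_\Gamma$. For $X\in\Sch^{N_\Gamma}/k$, the group $\Gamma$ acts on $X\times^TE$, and so on the $T$-equivariant homology of $X$ with any $N_\Gamma$-linearized twist.

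We use the following theorem of Jacobson \cite{Ja}. If $M$ is a smooth quasi-projective scheme over a field $K$ of characteristic zero, with real spectrum $M_r$, then the signature induces a natural ring isomorphism
\begin{equation}\label{eq:Jac}
H^*(M,\sW)[1/2]\cong H^*(M_r,\Z[1/2]).
\end{equation}
For $K$ real closed, the right side is the semi-algebraic cohomology of $M(K)$. The cohomology of a semi-algebraic set is invariant under extension of real closed fields, and is singular cohomology for $K=\R$ \cite{De, Sch}.

\begin{lemma}\label{lem:Acyclic}
Let $\sP$ be a $G$-torsor over a field $K\supset k$. Then pullback gives an isomorphism $W(K)[1/m]\cong H^*(\sP/T,\sW)[1/m]^\Gamma$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Jac}. The space of orderings of $K$ is profinite, so both sides are the global sections of sheaves on this space. Cohomology commutes with filtered inverse limits of spectral spaces, so the stalks are the corresponding groups over the real closures. We may thus assume that $K$ is real closed.

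Let $G'$ be the twist of $G$ by $\sP$. Then $\sP/T=\sH_{G'}$, the variety of maximal tori of $G'$ is $\sP/N_G(T)$, and the projection between them is $B\mapsto B\cap\bar B$. This projection is a torsor under $N_G(T)/T$. That group becomes constant over $k'$, so its group of $K$-points is $\Gamma$. Hence $\sH_{G'}(K)$ is a Galois covering, with group $\Gamma$, of its image $\sT$ in the set of maximal tori. We have to show that $\sT$ has the $\Z[1/m]$-cohomology of a point. The covering depends only on the adjoint group of $G'$. The classification of adjoint groups is the same over all real closed fields, so this group is defined over the real algebraic numbers. We may therefore assume that $G'$ is adjoint and that $K=\R$.

A maximal torus belongs to $\sT$ exactly when complex conjugation takes some system of positive roots to its negative. In that case there is no real root. Conversely, if there is no real root, then no root vanishes on the compact part of the Cartan subalgebra, and a general element of that part defines such a positive system. Let $G_c$ be a maximal compact subgroup of the identity component $G'(\R)^0$ and let $T_c\subset G_c$ be a maximal torus. By \cite[Propositions 6.59--6.61 and 6.70]{Kn}, the maximal tori without real roots form a single $G'(\R)^0$-orbit, that of the centralizer $T'$ of $T_c$. The normalizer of $T'$ is stable under the Cartan involution and meets $G_c$ in $N_{G_c}(T_c)$. By the Cartan decomposition, $\sT$ is homotopy equivalent to $G_c/N_{G_c}(T_c)$.

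The Weyl group $W_c$ of the connected group $G_c$ embeds in $(N_{G'}(T')/T')(\R)$. The latter acts simply transitively on the fiber of our covering over $T'$, so $|W_c|$ divides $|\Gamma|$. Therefore
\[
H^*(\sT,\Z[1/m])=H^*(G_c/T_c,\Z[1/m])^{W_c}.
\]
The cohomology of $G_c/T_c$ is torsion free, and rationally it is the regular representation of $W_c$. So the invariants are $\Z[1/m]$, in degree zero.
\end{proof}

\begin{theorem}\label{thm:Abel}
For $X\in\Sch^G/k$, restriction is an isomorphism
\[
\res\colon H^\BM_{G,*}(X,\sW(\sL))[1/m]\xrightarrow{\sim}H^\BM_{T,*}(X,\sW(\sL))[1/m]^\Gamma.
\]
\end{theorem}

\begin{proof}
The map is pullback along the smooth morphism $f\colon X\times^TE\to X\times^GE$, and $\Gamma$ acts along the fibers of $f$. Filter the two Rost-Schmid complexes by the dimension of the image of a point in $X\times^GE$; this is the filtration that gives the spectral sequence of a morphism \cite{Fe}. The filtrations are finite, and are preserved by pullback and by $\Gamma$. On the associated graded complexes, pullback is a direct sum over the points $y\in X\times^GE$. After trivializing the twist at $y$, the summand for $y$ is the augmentation from $W(k(y))$ to the Rost-Schmid complex computing $H^*(f^{-1}(y),\sW)$. Each fiber $f^{-1}(y)$ has the form $\sP/T$. The functor $(-)[1/m]^\Gamma$ is exact, so the result follows from Lemma~\ref{lem:Acyclic}.
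\end{proof}

\section{Localization for $\SL_2^n$ and for reductive groups}\label{sec:Loc}

Let $G=\SL_2^n$. The two eigenlines of $S_1$ in $F_{k'}$ are conjugate, so $T=S=S_1^n$ is a fundamental torus, and $\Gamma=(\Z/2)^n$. The $S$-invariant form $x^2+y^2$ on $F_i$ defines a class $q_i\in H^0(BS,\sW)$. Locally, $q_i$ has the form $\langle a,a\rangle$, so $q_i^2=4$. Thus
\[
\epsilon:=\prod_{i=1}^n\frac{2+q_i}{4}\in H^0(BS,\sW)[1/2]
\]
is idempotent. The quotient $\SL_2/S_1$ is the variety of binary quadratic forms of determinant one, and its non-trivial equivariant automorphism is $q\mapsto-q$. So the $i$th generator of $\Gamma$ changes the sign of $q_i$ and fixes the other $q_j$. The translates of $\epsilon$ are therefore $2^n$ orthogonal idempotents with sum one, and multiplication by $\epsilon$ identifies the $\Gamma$-invariants with the image of $\epsilon$. Theorem~\ref{thm:Abel} becomes an isomorphism of $R$-modules
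\begin{equation}\label{eq:Eps}
\epsilon\cdot\res\colon H^\BM_{G,*}(X,\sW(\sL))[1/2]\xrightarrow{\sim}\epsilon H^\BM_{S,*}(X,\sW(\sL))[1/2].
\end{equation}
In particular, $\epsilon H^*(BS,\sW)[1/2]=R[1/2]$.

For $\chi\in\Z^n$, let $V_\chi$ be the pullback of $F$ by $\chi\colon S\to S_1\subset\SL_2$. Every non-trivial irreducible representation of $S$ over $k$ is isomorphic to some $V_\chi$ with $\chi\neq0$.

\begin{lemma}\label{lem:S}
1. We have $\epsilon\cdot e(V_\chi)=\epsilon\cdot\ell_\chi$.\\[2pt]
2. If $V$ is a representation of $S$ with $V^S=0$, then $p(V)$ is a non-zero divisor in $H^*(BS,\sW)[1/2]$.\\[2pt]
3. If $S$ acts trivially on $Y$ and $\sL$ is $S$-linearized, there is a canonical isomorphism
\[
H^\BM_*(Y,\sW(\sL))\otimes_{W(k)}R[1/2]\cong\epsilon H^\BM_{S,*}(Y,\sW(\sL))[1/2].
\]
\end{lemma}

\begin{proof}
(1) An element of $\epsilon H^0(BS,\sW)[1/2]=W(k)[1/2]$ is determined by its restriction to the trivial group, and $\epsilon$ restricts to $1$. So for a homomorphism $f\colon S'=S_1^{n'}\to S$, the idempotent $\epsilon'$ of $S'$ satisfies $\epsilon'f^*\epsilon=\epsilon'$. The maps $x\mapsto\epsilon'f^*x$ thus make $\epsilon H^*(BS,\sW)[1/2]$ a contravariant functor of $S$. The multiplication $S_1^2\to S_1$ sends $e=e(F)$ to some $a_1e_1+a_2e_2$, and restriction to the two factors gives $a_1=a_2=1$. Pulling back along $(\chi,\chi')\colon S\to S_1^2$, we see that $\epsilon\cdot e(V_\chi)$ is additive in $\chi$. The formula holds by definition for the standard basis of $\Z^n$.

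(2) The map $x\mapsto(\epsilon\cdot w^*x)_{w\in\Gamma}$ identifies $H^*(BS,\sW)[1/2]$ with a product of copies of $R[1/2]$. On $G/S$, the pullback by $w$ of the homogeneous bundle with fiber $V_\chi$ is the one with fiber $V_{w\chi}$. By (1), each component of $p(V)$ is then the image of a non-zero element of $\Z[e_1,\ldots,e_n]$. This is a non-zero divisor, because $W(k)[1/2]$ is flat over $\Z$.

(3) We may assume that $Y$ is connected. If $S$ acts trivially on $\sL$, let $G$ act trivially on $Y$ and $\sL$, and combine (P3) with \eqref{eq:Eps}. Otherwise $S$ has a non-trivial character over $Y$. The scheme of non-trivial characters of $S$ is a disjoint union of copies of $\Spec k'$, so $Y$ is a $k'$-scheme. The Rost-Schmid complexes are then killed by $2$, and both sides are zero.
\end{proof}

For $X\in\Sch^G/k$, we define $\iota_*$ to be the composition of the isomorphism of Lemma~\ref{lem:S}(3) for $Y=X^S$, the $S$-equivariant push-forward from $X^S$ to $X$, and the inverse of \eqref{eq:Eps}.

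\begin{theorem}[Atiyah-Bott localization for $\SL_2^n$]\label{thm:SL}
Let $X\subset\P(U)$ be a $G$-stable locally closed subscheme. Write $U=U^S\oplus\bigoplus_jV_{\chi^{(j)}}$ as a representation of $S$. Then $P=\prod_j\ell_{\chi^{(j)}}$ annihilates the kernel and cokernel of
\[
\iota_*\colon H^\BM_*(X^S,\sW(\sL))\otimes_{W(k)}R[1/2]\to H^\BM_{G,*}(X,\sW(\sL))[1/2].
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:Conc} with $H=D=S$, multiply by $\epsilon$, and use Lemma~\ref{lem:S}(1).
\end{proof}

This proves Theorem~\ref{I:SL}, since both sides are zero over a field that is not formally real.

\begin{theorem}[Atiyah-Bott localization for reductive groups]\label{thm:Red}
Let $G$, $T$, $S$, $\Gamma$ and $m$ be as in \S\ref{sec:Tori}, and let $X\subset\P(U)$ be a $G$-stable locally closed subscheme. Let $V$ be a representation of $N_\Gamma$ with $V^S=0$ that has $U/U^S$ as a summand. Then the $T$-equivariant class $p(V)$ is the restriction of a unique $P\in H^*(BG,\sW)[1/m]$. This class is a non-zero divisor, and the inclusion $i\colon X^S\to X$ gives an isomorphism
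\[
\res^{-1}\circ\, i_*\colon H^\BM_{T,*}(X^S,\sW(\sL))[1/mP]^\Gamma\xrightarrow{\sim}H^\BM_{G,*}(X,\sW(\sL))[1/mP].
\]
\end{theorem}

\begin{proof}
The class $p(V)$ comes from $BN_\Gamma$, so it is $\Gamma$-invariant. Theorem~\ref{thm:Abel} for $\Spec k$ gives $P$.

The map $E/S\to E/T$ is a torsor under a split torus, so it is a composition of projections from complements of zero sections in line bundles. Line bundles have zero Euler class, so the Gysin sequences show that $H^*(BT,\sW)\to H^*(BS,\sW)$ is injective. Thus $H^*(BG,\sW)[1/m]$ is a subring of $H^*(BS,\sW)[1/m]$. As $S\cong S_1^r$, Lemma~\ref{lem:S}(2) shows that $P$ is a non-zero divisor.

By Lemma~\ref{lem:Conc} with $H=T$ and $D=S$, the $T$-equivariant push-forward $i_*$ is an isomorphism after inverting $mP$. It commutes with $\Gamma$, since $X^S$ is $N_\Gamma$-stable. Take invariants and apply Theorem~\ref{thm:Abel}.
\end{proof}

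\begin{remark}
Let $G$ be any connected reductive group, split by a finite Galois extension $K/k$ containing $k'$. Theorem~\ref{thm:Red} applies over each formally real intermediate field $K_j$ with $[K:K_j]=2$, and each ordering of $k$ extends to one of these. All signatures of the trace form of $\prod_jK_j$ thus lie between $1$ and $d=\sum_j[K_j:k]$, so this form is a unit in $W(k)[1/(2\cdot d!)]$. By the projection formula, after inverting $2\cdot d!$ the equivariant homology of $X$ is a direct summand of that of $\coprod_jX_{K_j}$.
\end{remark}

\section{A criterion for localization}\label{sec:Crit}

Here $k$ is again any perfect field of characteristic $\neq2$, $G=\SL_2^n$ and $S=S_1^n$. The $2$-torsion subgroup of $S$ is $Z$.

\begin{theorem}\label{thm:Crit}
Take $X\in\Sch^G/k$, let $Y\subset X$ be closed and $G$-stable and let $P\in R$ be homogeneous. If conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{I:Crit} hold, then \eqref{eq:Loc} is an isomorphism for all $\sL$. Conversely, if $X$ is smooth and \eqref{eq:Loc} is an isomorphism for $\sL=\omega_X$, then {\rm(a)} and {\rm(b)} hold.
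\end{theorem}

\begin{proof}
Let $X'=X\setminus Y$ and $M=H^\BM_{G,*}(X',\sW(\sL))$. Assume (a) and (b). It suffices to show that $M_\fp=0$ for each prime ideal $\fp\subset R$ with $P\notin\fp$. The $\chi$ with $\ell_\chi\in\fp$ form a subgroup of $\Z^n$. Let $D\subset S$ be the intersection of their kernels. Then $\ell_\chi\in\fp$ if and only if $\chi$ is trivial on $D$.

Suppose that $2\in\fp$. Then $I(k)\subset\fp$ and $D\subset Z$. As $P\notin\fp$, condition (a) gives $C_D(X')=\emptyset$. By Proposition~\ref{prop:Vanish}, $M$ is annihilated by $p(V)$ for a representation $V$ with $V^D=0$. By Lemma~\ref{lem:Mod2}, $p(V)$ is congruent modulo $I(k)$ to a product of forms $\ell_\chi$ with $\chi$ non-trivial on $D$. Hence $p(V)\notin\fp$ and $M_\fp=0$.

Suppose that $2\notin\fp$. Then $\fp_0=\fp\cap W(k)$ contains $\ker\sign_\alpha$ for a unique ordering $\alpha$. Let $X''=(X')^D$. A point $x\in X''(k_\alpha)$ would have $J_{S_x}\subset J_D$, and (b) would give $P\in\fp$. So $X''(k_\alpha)=\emptyset$. A representation of $S$ without $D$-invariants is a sum of $V_\chi$ with $\ell_\chi\notin\fp$. Hence \eqref{eq:Eps}, Lemma~\ref{lem:Conc} and Lemma~\ref{lem:S}(1) give
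\[
M_\fp\cong\bigl(\epsilon H^\BM_{S,*}(X'',\sW(\sL))[1/2]\bigr)_\fp.
\]
The Rost-Schmid complex of $X''\times^SE$ is a complex of $H^0(BS,\sW)$-modules. It is therefore enough to show that the ring $(\epsilon W(K)[1/2])_{\fp_0}$ is zero for each residue field $K$ of $X''\times^SE$. If not, a prime ideal of this ring yields an ordering $\beta$ of $K$ that extends $\alpha$ and has $\sign_\beta\epsilon=1$. The forms $q_i$ are then positive definite at $\beta$. Our $K$-point gives an $S$-torsor over $K$ together with a map from the torsor to $X''$. This torsor is the scheme of oriented orthonormal bases of $q_1,\ldots,q_n$, so it has a point over the real closure $K_\beta$. Thus $X''(K_\beta)\neq\emptyset$. The Artin-Lang theorem gives $X''(k_\alpha)\neq\emptyset$, a contradiction. This proves the first assertion.

For the converse, the hypothesis implies that $P$ is nilpotent in $H^*_G(X',\sW)$. Suppose $C_A(X')\neq\emptyset$. Renaming $e_i$ as $z_i$ identifies $\F_2[e_1,\ldots,e_n]/J_A$ with the domain $\Ch^*(BA)$. The homomorphism of Proposition~\ref{prop:Detect} sends $P$ to the class of $\bar P(z_1^2,\ldots,z_n^2)=\bar P(z)^2$. This class is nilpotent, so $\bar P(z)$ is zero in $\Ch^*(BA)$, which is (a).

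Now take $x\in X'(k_\alpha)$ and let $D=S_x$. Restricting to $x$, we see that $P$ is nilpotent in $H^*(BD,\sW)$. The subgroup $D$ is an intersection of kernels of homomorphisms $\chi\colon S\to S_1$, so it is defined over $\Q$. By \eqref{eq:Jac} and invariance under extension of real closed fields, $\sign_\alpha P$ is also nilpotent in $H^*(BD_\R,\sW)[1/2]$. The space $E(\R)$ is highly connected, and we have the maps
\[
E(\R)/D(\R)\to(E/D)(\R)\to(E/G)(\R)=E(\R)/G(\R).
\]
Thus \eqref{eq:Jac} identifies $\Z[1/2][e_1,\ldots,e_n]$ with
\[
H^*(B(G(\R)),\Z[1/2])=H^*(B(S(\R)),\Z[1/2]),
\]
and $\sign_\alpha P$ becomes nilpotent on the topological classifying space $B(D(\R))$. By naturality and the case $n=1$, the $e_i$ correspond to the standard generators multiplied by a common unit. This unit does not matter, as $P$ is homogeneous. Finally, write $D(\R)$ as a product of circles and cyclic groups. The K\"unneth theorem shows that the symmetric algebra of its character group, which is $\Z[e_1,\ldots,e_n]/J_D$, injects into $H^*(B(D(\R)),\Z)$. This gives (b).
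\end{proof}

\begin{ex}\label{ex:Levine}
Suppose the action is localizing. We check (a) and (b) for $Y=X^G$ and $P=e_*$, which recovers \cite[Theorem 6.7]{L}.

If $\bar e_*\notin J_A\cdot\F_2[e_1,\ldots,e_n]$, then the $n$ projections $A\to\mu_2$ are non-trivial and distinct. So $A$ has no fixed point on $G/G_{ij}$, and it acts non-trivially on $\sO_{\P(F_i)}(1)$. Hence every orbit in $X^A\setminus X^G$ maps to some $\P(F_i)$. Orbits in the sense of \cite{L} include those over non-closed points of the orbit spaces. Spreading out these maps and using noetherian induction, we see that $X^A\setminus X^G$ is a finite union of signed subsets. This is (a). For $A=Z$ it gives $C_Z(X)\subset X^G$, with equality because $G$ has no non-trivial character.

For (b), the group $S_x$ fixes a $k_\alpha$-point of some $\P(F_i)$ or $G/G_{ij}$. In the first case $2e_i\in J_{S_x}$. In the second case $e_i-e_j\in J_{S_x}$, because two elements of $S_1$ that are conjugate under $\SL_2(k_\alpha)$ are equal.
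\end{ex}

\begin{corollary}
Let $X\in\Sch^G/k$ be smooth and let $Y=X^G$. Then \eqref{eq:Loc} is an isomorphism for all $\sL$ and some odd $P$ if and only if $C_Z(X)\subset X^G$. It is an isomorphism for all $\sL$ and some non-zero homogeneous $P\in\Z[e_1,\ldots,e_n]$ if and only if $X^S(k_\alpha)=X^G(k_\alpha)$ for every ordering $\alpha$.
\end{corollary}

\begin{proof}
The first assertion is a case of Theorem~\ref{thm:Core}. In the second, the condition is necessary by (b), since $J_S=0$. If it holds, then $X^S\setminus X^G$ has no formally real residue field, by the Artin-Lang theorem. Its homology therefore vanishes after inverting $2$, and we apply Theorem~\ref{I:SL} to $X\setminus X^G$.
\end{proof}

\section{Bott residue theorems}\label{sec:Bott}

\begin{lemma}\label{lem:Div}
Let $D\subset H$ be a closed normal subgroup of multiplicative type that acts trivially on $Y\in\Sch^H/k$. Let $\sN$ be an $H$-linearized vector bundle on $Y$ with $\sN^D=0$. Then there is a representation $V$ of $H$ with $V^D=0$ such that $e(\sN)$ divides $e(V)$ in the twisted equivariant cohomology of $Y$. In particular, $e(\sN)$ is invertible after inverting $p(V)$.
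\end{lemma}

\begin{proof}
Embed $Y$ in $\P(U)$ and write $U=U^D\oplus V_1$. Then $Y$ is the disjoint union of $Y_0=Y\cap\P(U^D)$ and $Y_1=Y\cap\P(V_1)$. By Lemma~\ref{lem:Conc}, $e(V_1)=0$ on $Y_1$.

The complement of the incidence divisor in $\P(U^D)\times\P((U^D)^\vee)$ is affine, and is a torsor under a vector bundle over $\P(U^D)$. Let $\tilde Y_0$ be its restriction to $Y_0$. This is a quasi-affine $H$-scheme with trivial $D$-action, and by homotopy invariance it has the same cohomology as $Y_0$. On $\tilde Y_0$, the bundle $\sN$ is generated by a finite-dimensional $H$-module $V_0$ of global sections, and $V_0^D=0$. So $e(\sN)$ divides $e(V_0)$ on $Y_0$. Take $V=V_0\oplus V_1$.
\end{proof}

Suppose $i\colon X^D\to X$ is a regular embedding, as is the case when $X$ is smooth. For $X\subset\P(U)$, the normal bundle $\sN_i$ is a sub-bundle of the pullback of the normal bundle of $\P(U)^D$ in $\P(U)$. Hence $\sN_i^D=0$.

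\begin{theorem}\label{thm:Bott}
1. Let $G$ be $\SL_2^n$ or $N^n$, and let $i\colon Y\to X$ be a regular embedding in $\Sch^G/k$ with $C_Z(X)\subset Y\subset X^Z$ and $\sN_i^Z=0$. These conditions hold if $X$ is smooth and $Y=C_Z(X)$. Then there is an odd $P$ such that, after inverting $P$, the class $e_G(\sN_i)$ is invertible and \eqref{eq:Loc} is an isomorphism with inverse
\[
x\mapsto i^!(x)\cap e_G(\sN_i)^{-1}.
\]
2. In Theorem~\ref{thm:Red}, suppose $i\colon X^S\to X$ is a regular embedding. Then $V$ can be chosen so that $e_T(\sN_i)$ is invertible after inverting $mP$, and the inverse of $\res^{-1}\circ\, i_*$ is
\[
x\mapsto i^!(\res x)\cap e_T(\sN_i)^{-1}.
\]
For $G=\SL_2^n$, the same expression multiplied by $\epsilon$ gives the inverse of $\iota_*$, after inverting $2$ and a product of non-zero forms $\ell_\chi$.
\end{theorem}

\begin{proof}
In (1), the statement about smooth $X$ follows from Lemma~\ref{lem:SmoothCore}. Lemma~\ref{lem:Div} with $D=Z$ gives a representation $V$ of $G$ with $V^Z=0$. As in the proof of Theorem~\ref{thm:Core}, $p(V)$ divides an odd polynomial. Let $P$ be the product of this polynomial with the one given by Theorem~\ref{thm:Core}.

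In (2), apply Lemma~\ref{lem:Div} with $H=N_\Gamma$ and $D=S$, add $U/U^S$ to the resulting representation, and restrict to $T$. For $G=\SL_2^n$, the class $\epsilon\cdot p(V)$ is $\epsilon$ times a product of non-zero forms $\ell_\chi$, by Lemma~\ref{lem:S}(1).

In each case $i_*$ is now an isomorphism and $e(\sN_i)$ is invertible. The formulas follow from $i^!i_*y=y\cap e(\sN_i)$.
\end{proof}

Part (1) holds in every characteristic $\neq2$. It applies to a localizing $\SL_2^n$-action with $Y=X^G$ regularly embedded and $\sN_i^Z=0$. In characteristic zero, this last condition follows from the non-vanishing of the generic Euler class assumed in \cite[Introduction]{L}, by \cite[Proposition 5.8]{L}.

\section{Localization for $N^n$ and twisted quadrics}\label{sec:N}

Let $G=\SL_2^n$ and $\Gamma=N^n/T_1^n$. Suppose first that $k$ is formally real. The scheme $\Theta=\{g\in G\mid gT_1^ng^{-1}=S\}$ is a right $N^n$-torsor. For $X\in\Sch^{N^n}/k$, let $X^{\rm tw}=\Theta\times^{N^n}X^{T_1^n}$, and let $\sL^{\rm tw}$ be the corresponding twist of $\sL$. We have $\Theta/T_1^n\cong(\Spec k')^n$. Hence $X^{\rm tw}$ is the twist of $X^{T_1^n}$ by the extension $k'/k$ and the involution $(1,\ldots,1)\in\Gamma$.

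\begin{corollary}\label{cor:N}
For $X\in\Sch^{N^n}/k$, there is a product $P$ of non-zero forms $\ell_\chi$ and an isomorphism of $R$-modules
\[
H^\BM_{*+2n}(X^{\rm tw},\sW(\sL^{\rm tw}))\otimes_{W(k)}R[1/2P]\cong H^\BM_{N^n,*}(X,\sW(\sL))[1/2P].
\]
If $X^{T_1^n}\to X$ is a regular embedding, then for a suitable $P$ the inverse is given by the residue formula of Theorem~\ref{thm:Bott}(2) for $G\times^{N^n}X$.
\end{corollary}

\begin{proof}
Let $\tilde X=G\times^{N^n}X$. The only maximal torus normalized by $S$ is $S$ itself, so $(G/N^n)^S$ is a single reduced $k$-point. The fiber of $\tilde X$ over this point is $\Theta\times^{N^n}X$, and $\omega_{G/N^n}$ is trivial on it. Hence $\tilde X^S=X^{\rm tw}$. Now use (P4) and Theorem~\ref{thm:SL}. The fiber is regularly embedded in $\tilde X$ by flatness, which gives the last assertion.
\end{proof}

We now allow any perfect $k$ of characteristic $\neq2$ and invert no integer. Let $Q=(\P^1\times\P^1)^n$, with the $i$th factor of $\Gamma$ exchanging the two lines in the $i$th pair. Let $\sA=\sO_Q(1,\ldots,1)$, linearized by permuting the tensor factors.

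\begin{theorem}\label{thm:Quad}
Take $Y\in\Sch^\Gamma/k$ with a $\Gamma$-linearized invertible sheaf $\sL$. There is an isomorphism of graded $R$-modules
\begin{multline*}
H^\BM_{N^n,*}(Y,\sW(\sL))[1/e_1\cdots e_n]\\
\cong H^\BM_{\Gamma,*+2n}(Y\times Q,\sW(\sL\otimes\sA))\otimes_{W(k)}W(k)[e_1^{\pm1},\ldots,e_n^{\pm1}].
\end{multline*}
\end{theorem}

\begin{proof}
Let $G$ act trivially on $Y$, $\sL$ and $Q$. For a smooth $G\times\Gamma$-variety $M$ with a linearized invertible sheaf $\sM$, write
\[
h^a(M,\sM)=H^\BM_{G\times\Gamma,\dim M-a}(Y\times M,\sW(\sL\otimes\sM\otimes\omega_M)).
\]
Let $Q'=\prod_i\P(F_i)\times\P(F_i)$, with its natural action of $G\times\Gamma$ and its sheaf $\sA'=\sO(1,\ldots,1)$. Let $\Delta\subset Q$ and $\Delta'\subset Q'$ be the sums of the $n$ diagonal divisors.

We have $Q'\setminus\Delta'=G/T_1^n=(G\times\Gamma)/N^n$. By (P4), $h^a(Q'\setminus\Delta',\sO)=H^\BM_{N^n,-a}(Y,\sW(\sL))$. On the $i$th component of $\Delta'$, the bundle $F_i$ has a $G\times\Gamma$-stable line sub-bundle, so $e_i$ vanishes there. Filtering $\Delta'$ by its components and using the localization sequence, we obtain
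\begin{equation}\label{eq:Step}
h^*(Q',\sO(\Delta'))[1/e_1\cdots e_n]\cong H^\BM_{N^n,-*}(Y,\sW(\sL))[1/e_1\cdots e_n].
\end{equation}

Next we replace $Q'$ with $Q$. Let $\sK$ be the linearized bundle of rank $2n$ on $Q\times Q'$ whose fiber at $((l_{is}),(l'_{is}))$ is
\[
\bigoplus_{i=1}^n\bigoplus_{s=1}^2\operatorname{Hom}(l_{is},F_i/l'_{is}),
\]
with $\Gamma$ permuting the summands. Let $\gamma$ be the product of the $n$ sign characters of $\Gamma$. The equation of the diagonal in $\P^1\times\P^1$ is antisymmetric, and exchanging two line summands changes the sign of a determinant. Hence
\[
\sO(\Delta)=\sA\otimes\gamma,\quad\sO(\Delta')=\sA'\otimes\gamma,\quad\omega_Q=\sA^{-2}\otimes\gamma,\quad\det\sK=\sA\otimes\sA'\otimes\gamma.
\]
So $\sO(\Delta)\otimes\det\sK$ and $\omega_Q\otimes\sO(\Delta')$ differ by a square. With $\pi$ and $\pi'$ the projections from $Y\times Q\times Q'$ to $Y\times Q$ and $Y\times Q'$, we can thus define an $R$-linear map
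\[
\Phi\colon h^a(Q,\sO(\Delta))\to h^a(Q',\sO(\Delta')),\qquad\Phi(x)=\pi'_*(\pi^!x\cap e(\sK)).
\]

We claim that $\Phi$ is an isomorphism. Compute with a product $E\times E'$ of approximations for $G$ and $\Gamma$, so that all the quotients are schemes over $B=E/G$. The formula for $\Phi$ makes sense over each locally closed subset of $B$, compatibly with localization sequences. Since $G$-torsors are Zariski locally trivial, the five lemma reduces us to a subset of $B$ over which $E$ is trivial. A trivialization identifies $Q'$ with $Q$. The maps $l_{is}\to k^2\to k^2/l'_{is}$ then define a $\Gamma$-invariant regular section of $\sK$, whose zero scheme is the diagonal $\delta\colon Y\times Q\to Y\times Q\times Q$. The fundamental class of the zero scheme of a regular section pushes forward to the Euler class \cite{DJK}, so
\[
\pi^!x\cap e(\sK)=\delta_*\delta^!\pi^!x=\delta_*x.
\]
As $\pi'\delta$ is the identity, $\Phi$ is here induced by an isomorphism of twists. This proves the claim.

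Finally, $G$ acts trivially on $Y\times Q$, and $\omega_Q\otimes\sO(\Delta)=\sA^{-1}$. Applying (P3) to $(Y\times Q)\times^\Gamma E'$ gives
\[
h^{-*}(Q,\sO(\Delta))=H^\BM_{\Gamma,*+2n}(Y\times Q,\sW(\sL\otimes\sA))\otimes_{W(k)}R.
\]
Combining this with $\Phi$ and \eqref{eq:Step} completes the proof.
\end{proof}

\begin{remark}
Suppose $T_1^n$ acts trivially on $Y$ but not on $\sL$. On the open and closed subset where the $i$th weight of $\sL$ is non-zero, the sign of that weight defines an equivariant map to $N/T_1$. Over $N/T_1$ the bundle $F_i$ has a line sub-bundle, so $e_i$ vanishes on this subset. Such subsets may therefore be discarded, and Theorem~\ref{thm:Quad} covers all twists.
\end{remark}

\begin{ex}
If $\Gamma$ acts freely on $Y$, the homology on the right side of Theorem~\ref{thm:Quad} is the non-equivariant homology of $(Y\times Q)/\Gamma$. Take $Y=\prod_i\Spec k(\sqrt{a_i})$ with the $a_i$ non-squares, and let $\Gamma$ act by conjugation in each factor. The quotient is $\prod_i\bar X_{a_i}$, where $\bar X_a$ is the Weil restriction of $\P^1_{k(\sqrt a)}$, a quadric surface in $\P^3$. We obtain
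\[
H^*_{N^n}(Y,\sW)[1/e_1\cdots e_n]\cong H^*\Bigl(\prod_i\bar X_{a_i},\sW(\sO(1,\ldots,1))\Bigr)[e_1^{\pm1},\ldots,e_n^{\pm1}].
\]
For $n=1$, the left side is computed by generators and relations in \cite[\S10]{L}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{An} A. Ananyevskiy, \emph{The special linear version of the projective bundle theorem}. Compos. Math. \textbf{151} (2015), 461--501.

\bibitem{AB} M. F. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}. Topology \textbf{23} (1984), 1--28.

\bibitem{Bo} M. Borovoi, \emph{Galois cohomology of real reductive groups and real forms of simple Lie algebras}. Funct. Anal. Appl. \textbf{22} (1988), 135--136.

\bibitem{BH} C. Broto, H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}. Quart. J. Math. Oxford \textbf{44} (1993), 155--163.

\bibitem{DA} A. D'Angelo, \emph{Virtual localisation formula for $SL_\eta$-oriented theories}. arXiv:2411.06570.

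\bibitem{DJK} F. D\'eglise, F. Jin, A. A. Khan, \emph{Fundamental classes in motivic homotopy theory}. J. Eur. Math. Soc. \textbf{23} (2021), 3935--3993.

\bibitem{De} H. Delfs, \emph{Homology of locally semialgebraic spaces}. Lecture Notes in Math. \textbf{1484}, Springer, 1991.

\bibitem{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}. Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{EGLoc} D. Edidin, W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}. Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem{Fa} J. Fasel, \emph{Groupes de Chow-Witt}. M\'em. Soc. Math. Fr. \textbf{113} (2008).

\bibitem{Fe} N. Feld, \emph{Milnor-Witt cycle modules}. J. Pure Appl. Algebra \textbf{224} (2020), 106298.

\bibitem{Ha} O. Haution, \emph{The geometric concentration theorem}. arXiv:2308.05651.

\bibitem{Ja} J. A. Jacobson, \emph{Real cohomology and the powers of the fundamental ideal in the Witt ring}. Ann. K-Theory \textbf{2} (2017), 357--385.

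\bibitem{Kn} A. W. Knapp, \emph{Lie groups beyond an introduction}, second edition. Progr. Math. \textbf{140}, Birkh\"auser, 2002.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}. Grad. Stud. Math. \textbf{67}, Amer. Math. Soc., 2005.

\bibitem{LE} M. Levine, \emph{Aspects of enumerative geometry with quadratic forms}. Doc. Math. \textbf{25} (2020), 2179--2239.

\bibitem{L} M. Levine, \emph{Atiyah-Bott localization in equivariant Witt cohomology}. arXiv:2203.13882.

\bibitem{MMW} L. Mantovani, \'A. K. Matszangosz, M. Wendt, \emph{Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces}. arXiv:2602.20367.

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}. Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem{Sch} C. Scheiderer, \emph{Real and \'etale cohomology}. Lecture Notes in Math. \textbf{1588}, Springer, 1994.

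\bibitem{To} B. Totaro, \emph{Group cohomology and algebraic cycles}. Cambridge Tracts in Math. \textbf{204}, Cambridge Univ. Press, 2014.

\end{thebibliography}

\end{document}
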